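# The shifted convolution of $d_k$ and $d$ with exponent $15/16$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $k\ge4$ and $1\le|h|\le x^{3/4}$ we prove an asymptotic formula for $\sum_n w(n/x)d_k(n)d(n+h)$ with error $O(x^{15/16+\varepsilon})$. The previous exponent independent of $k$ was Lau's $127/128$. We also obtain the exponent $31/32$ for all shifts $|h|\le x^{1-\eta}$, and the exponent $16/17$ for the sum with a sharp cutoff. For large $k$ we use the recently proved zero-free half-plane for Dirichlet $L$-functions, and we show that some input of this kind is necessary.

## 1. Introduction

Fix $k\ge4$ and a smooth function $w\ge0$ supported in $[1/2,1]$. For an integer $h\ne0$ put
$$S_w(x,h)=\sum_n w(n/x)d_k(n)d(n+h),\qquad S(x,h)=\sum_{n\le x}d_k(n)d(n+h),$$
where $d(u)=0$ for $u\le0$. Let $\theta=7/64$ be the Kim–Sarnak exponent [KS].

### Previous results

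We omit factors $x^\varepsilon$ in this list.

- Drappeau [Dr] evaluated $S(x,h)$ with error $x^{1-c/k}$. Assuming the generalised Lindelöf hypothesis, he obtained an unspecified power saving independent of $k$.
- For $|h|\ll x^{15/19}$, Topacogullari [T1] obtained the error $x^{1-1/(3k-2)}+x^{37/38+\theta/19}$ for $S_w$, and the error $x^{1-4/(15k-9)}+x^{56/57}$ for $S$.
- For $|h|\ll x^{25/28-\eta}$, Lau [La] gives the error $x^{127/128}+x^{1-7\eta/128}$ for $S_w$. For $|h|\le x^{3/4}$ his exponent is $15/16+\theta/2$, so he reaches $15/16$ only under the Ramanujan–Selberg conjecture. See also §8.
- Walsh [Wa] recently proved the leading asymptotic for all the correlations $d_k(n)d_l(n+h)$, with a logarithmic saving.

### New results

Let $r_c(n)$ be the Ramanujan sum, and define
$$\lambda_c(u)=\log u+2\gamma-2\log c,\qquad D_c(s)=\frac1{\varphi(c)}\sum_{n\ge1}\frac{d_k(n)r_c(n)}{n^s},$$
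$$\mathfrak m_h(\xi)=\sum_{c\ge1}\frac{r_c(h)}c\,\lambda_c(\xi+h)\operatorname*{Res}_{s=1}\xi^{s-1}D_c(s).$$
This is the expected density. It is a polynomial of degree at most $k$ in $\log\xi$ and $\log(\xi+h)$, with coefficients $O(|h|^\varepsilon)$; see §2.

**Theorem 1.** *Let $k\ge4$ and $\varepsilon,\eta>0$.*

*(a) For $1\le|h|\le x^{1-\eta}$,*
$$S_w(x,h)=\int w(\xi/x)\,\mathfrak m_h(\xi)\,d\xi+O_{k,w,\eta,\varepsilon}\big(x^{15/16+\varepsilon}+x^{27/32+\varepsilon}|h|^{1/8}\big).$$

*(b) There is a polynomial $P_{k,h}$ of degree at most $k$ such that, for $1\le|h|\le x^{27/28}$,*
$$S(x,h)=xP_{k,h}(\log x)+O_{k,\varepsilon}\big(x^{16/17+\varepsilon}+x^{27/32+\varepsilon}|h|^{1/8}\big).$$

The exponent in (a) is $15/16$ for $|h|\le x^{3/4}$. It is at most $107/112$ throughout Lau's range of shifts, and at most $31/32$ in the full range. For $|h|\le x^{27/28}$ the main term in (a) may be replaced by $xP_{k,h,w}(\log x)$ with a polynomial $P_{k,h,w}$.

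One step of the proof uses the following recent theorem.

> **(Z)** (OpenAI [O1], [O2]). No Dirichlet $L$-function has a zero with $\Re s>11/12$.

The preprint [O1] proves this with $7/8$ in place of $11/12$, and [O2] gives an alternative proof of the form stated. All our other inputs come from the refereed literature, and they alone give the following.

**Theorem 2.** *Without using* (Z), *Theorem 1 holds with the additional error term $O(x^{1-3/(k+12)+\varepsilon})$ in (a), and $O(x^{1-3/(2k+12)+\varepsilon})$ in (b).*

Thus (Z) is not needed in (a) for $k\le36$, nor in (b) for $k\le19$. Theorem 2 improves both results of [T1] for every $k\ge4$.

### Method

We apply Cauchy–Schwarz as in Bykovskiĭ–Vinogradov [BV] and [T1], and we group variables as in [La]. In the spirit of [Dr], we first remove the contribution of small moduli.

Two new steps eliminate the loss caused by exceptional eigenvalues. The first is Lemma 4, a large sieve inequality for the exceptional spectrum with divisor-function coefficients. It combines the level switching of Deshouillers–Iwaniec [DI, §8] with a fourth moment bound, and it handles the coprime pairs that arise from Cauchy–Schwarz. The second is to choose the bilinear variable by taking the largest primes first. This variable is then either short or free of small prime factors, which controls the remaining pairs. Related ways of reducing the dependence on $\theta$ in other problems appear in [Pa] and [GM].

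### Notation

We write $A\lesssim B$ if $A\ll_\varepsilon x^\varepsilon B$ for every $\varepsilon>0$, and we take $x$ large. The largest divisor of $a$ composed of primes dividing $b$ is $(a,b^\infty)$. By Rankin's trick, for $b\le x$ there are $\lesssim1$ integers $a\le x$ with $a\mid b^\infty$. Kloosterman sums are written $S(a,b;c)$, and $\widetilde F$ is the Mellin transform of $F$. Fix a smooth $\psi\ge0$ supported in $[1/2,2]$ with $\sum_{j\ge0}\psi(y/2^j)=1$ for $y\ge1$.

For $x^{-1/16}\le\Omega\le1$, an *$\Omega$-weight* is a smooth $w\ge0$ supported in $[1/2,1]$ with $w^{(j)}\ll_j\Omega^{-j}$ for $j\ge0$ and $\int|w^{(j)}|\ll_j\Omega^{1-j}$ for $j\ge1$. In vertical strips it satisfies
$$\widetilde w(s)\ll_A(1+|s|)^{-1}(1+\Omega|s|)^{-A}.\tag{1.1}$$

## 2. Splitting the divisor function

We use throughout that $r_c(u)=\sum_{b\mid(c,u)}b\,\mu(c/b)$, that $|r_c(u)|\le(c,u)$, and that
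$$\sum_{c>K}\frac{(c,H)}{c^2}\ll\frac{d(|H|)}K\qquad(K>0,\ H\ne0).\tag{2.1}$$

Let $e\ge1$, and let $\chi\bmod b$ be induced by the primitive character $\chi^*$. Comparing Euler factors and using $d_k(mn)\le d_k(m)d_k(n)$ gives
$$\sum_n\frac{d_k(en)\chi(n)}{n^s}=L(s,\chi^*)^k\,\mathcal G(s),\tag{2.2}$$
where $\mathcal G$ is holomorphic and $O((eb)^\varepsilon)$ for $\Re s\ge1/2$. Hence $\operatorname{Res}_{s=1}\xi^{s-1}D_c(s)$ is a polynomial in $\log\xi$ of degree less than $k$, with coefficients $O(c^{-1+\varepsilon})$. This proves the assertions made about $\mathfrak m_h$.

Fix a smooth function $\omega$ on $(0,\infty)$ with $\omega(y)+\omega(1/y)=1$ and $\omega(y)=0$ for $y\ge2$. Put
$$R=x^{1/8},\qquad d^\sharp(u)=\sum_c\omega(c/R)\frac{r_c(u)}c\lambda_c(u),\qquad d^\flat=d-d^\sharp.$$
Then $d^\sharp(u)=\sum_{b\mid u}\Phi^\sharp(b,u)$ and $d^\flat(u)=\sum_{b\mid u}\Phi^\flat(b,u)$, where
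$$\Phi^\sharp(b,u)=\sum_j\frac{\mu(j)}j\,\omega(jb/R)\lambda_{jb}(u),\qquad \Phi^\flat(b,u)=2\omega(b/\sqrt u)-\Phi^\sharp(b,u).$$
For real $b\ge1/2$ and $u\asymp x$, both functions satisfy $(b\partial_b)^i(u\partial_u)^j\Phi\lesssim1$. They are supported on $b\le2R$ and $b\ll\sqrt x$ respectively. In particular $d^\flat(u)\lesssim1$.

Let $F$ be smooth and supported on $\xi\asymp x$, with $\xi^jF^{(j)}(\xi)\lesssim1$. Put $\mathcal B^+=-2\pi Y_0$ and $\mathcal B^-=4K_0$. For a modulus $K\ll x^{3/4}$ we have
$$\begin{aligned}\sum_{u\equiv u_0\,(K)}d^\flat(u)F(u)={}&\frac1K\sum_{c\mid K}\big(1-\omega(c/R)\big)\frac{r_c(u_0)}c\int F(\xi)\lambda_c(\xi)\,d\xi\\&+\frac1K\sum_{c\mid K}\sum_\pm\sum_{v\ge1}d(v)\frac{S(\pm u_0,v;c)}c\int F(\xi)\,\mathcal B^\pm\Big(\frac{4\pi\sqrt{v\xi}}c\Big)d\xi+O(x^{-10}).\end{aligned}\tag{2.3}$$
To see this, apply the Voronoi formula [T2, Theorem 2.1] to $d$, and Poisson summation to $d^\sharp$. In the latter only the zero frequency matters, since $cK\ll x^{7/8}$. The mean of $r_c$ on the progression is $\mathbf 1_{c\mid K}\,r_c(u_0)$.

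## 3. Spectral estimates

In this section all size parameters lie between $x^{-O(1)}$ and $x^{O(1)}$.

### Quoted results

Let $q=rs$ with $(r,s)=1$, and let $\chi$ be an even character modulo $q_0$, where $q_0\mid r$. We write $\int\cdots df$ for the sum over orthonormal bases of Maass and holomorphic cusp forms on $\Gamma_0(q)$ with nebentypus $\chi$, together with the Eisenstein integral. Let $t_f$ be the spectral parameter, or the weight if $f$ is holomorphic. For exceptional $f$ put $\theta_f=|t_f|\le\theta$.

Let $\rho_f$ and $\rho_f'$ be the Fourier coefficients at the cusps $\infty$ and $1/s$, with the normalising factors of the Kuznetsov formula absorbed. For example, for a Maass form $\rho_f(n)$ is $\sqrt{|n|/\cosh\pi t_f}$ times the Whittaker coefficient.

The following facts go back to [DI] and [Dr]. They are stated in [T2, Theorems 2.3 and 2.6, Lemmas 2.4, 2.7 and 2.9].

*Kuznetsov formula.* For $H\ne0$, $v\ge1$ and $\phi\in C_c^\infty(0,\infty)$,
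$$\sum_{(\ell,r)=1}\bar\chi(\ell)\frac{S(H\bar r,v;s\ell)}{s\ell\sqrt r}\,\phi\Big(\frac{4\pi\sqrt{|H|v}}{s\ell\sqrt r}\Big)=\epsilon_H\int\overline{\rho_f(v)}\rho'_f(H)\phi^\pm(t_f)\,df.\tag{3.1}$$
Here $\phi^\pm$ is the Bessel transform corresponding to the sign of $H$, and $\epsilon_H$ has modulus one and does not depend on $v$. If $r=1$ we may take $\rho'_f=\rho_f$ and $\epsilon_H=1$.

*Bessel transforms.* If $\phi$ is supported on $y\asymp Z\ll1$ and $\phi^{(j)}\ll Z^{-j}$ for $j\le2$, then
$$\phi^\pm(t_f)\lesssim\begin{cases}Z^{-2\theta_f}&\text{if $f$ is exceptional},\\(1+|t_f|)^{-5/2}&\text{otherwise.}\end{cases}\tag{3.2}$$

*Large sieve.* For $K\ge1$ and $(a_v)$ supported on $v\asymp V$,
$$\int_{|t_f|\le K}\Big|\sum_va_v\overline{\rho_f(v)}\Big|^2df\lesssim\Big(K^2+\frac{q_0^{1/2}V}q\Big)\|a\|_2^2.\tag{3.3}$$

*A single coefficient.* With $\kappa=\big(q_0\,(H,q)\,|H|\big)^{1/2}/q$,
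$$\int_{|t_f|\le K}|\rho_f'(H)|^2df\lesssim K^2(1+\kappa),\qquad\sum_{f\text{ exc.}}\kappa^{-4\theta_f}|\rho_f'(H)|^2\lesssim1+\kappa.\tag{3.4}$$
For $\kappa\le1$ the second bound is [T2, Lemma 2.9] with $X=1/\kappa$. For $\kappa>1$ it follows from the first.

### Two lemmas

Define
$$E_{q,\chi}(Y;a)=\sum_{f\text{ exc.}}Y^{2\theta_f}\Big|\sum_va_v\overline{\rho_f(v)}\Big|^2.$$

**Lemma 3.** *Let $g(\ell,v)$ be smooth and supported on $\ell\asymp L$, $v\asymp V$, with $(\ell\partial_\ell)^i(v\partial_v)^jg\ll P^{i+j+1}$ for some $P\ge1$. Let $(a_v)$ be supported on $v\asymp V$. Suppose that $Z:=\sqrt{|H|V}/(sL\sqrt r)\ll1$. Then, for every fixed $A\ge2$,*
$$\begin{aligned}&\sum_va_v\sum_{(\ell,r)=1}\bar\chi(\ell)\frac{S(H\bar r,v;s\ell)}{s\ell\sqrt r}\,g(\ell,v)\\&\qquad\lesssim P^{O_A(1)}(1+\kappa)^{1/2}\bigg\{\Big(1+\frac{q_0^{1/2}V}q\Big)^{1/2}\|a\|_2+\int_{\mathbb R}\frac{E_{q,\chi}(\kappa^2/Z^2;\,a_vv^{i\tau})^{1/2}}{(1+|\tau|)^A}\,d\tau\bigg\}.\end{aligned}$$

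*Proof.* Regard $g$ as a function of $v$ and $y=4\pi\sqrt{|H|v}/(s\ell\sqrt r)$. Mellin inversion in $v$ gives $g=\int\phi_\tau(y)v^{i\tau}d\tau$. Here $\phi_\tau$ is supported on $y\asymp Z$, and $\phi_\tau^{(j)}\ll P^{O_A(1)}Z^{-j}(1+|\tau|)^{-A}$ for $j\le2$. Apply (3.1) and (3.2).

On the non-exceptional spectrum, use Cauchy–Schwarz, (3.3) and (3.4) in each dyadic range $1+|t_f|\asymp K$. The resulting sum of $K^2\cdot K^{-5/2}$ converges. On the exceptional spectrum, write $Z^{-2\theta_f}=\kappa^{-2\theta_f}(\kappa^2/Z^2)^{\theta_f}$, and use Cauchy–Schwarz and (3.4). ∎

For trivial nebentypus and the sequence $a_v(\tau)=d(v)\psi(v/V)v^{i\tau}$, we abbreviate $E_{q,1}(Y;a(\tau))$ to $E_q(Y,\tau)$.

**Lemma 4.** *For $Q,V,Y\ge1$,*
$$\sum_{q\le Q}E_q(Y,\tau)\lesssim(1+|\tau|)^{O(1)}\big(Q+V+V^{1/2}Y\big)V.$$

Thus $Y$ can be as large as $Q^{1/2}$ at no cost, even when $V=Q$.

*Proof. Step 1.* We first show that, for every $q$ and $V$,
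$$E_q(1,\tau)\lesssim(1+|\tau|)^{O(1)}V.\tag{3.5}$$

Let $f$ run over the exceptional newforms of level $q^*\mid q$, normalised in $L^2(\Gamma_0(q)\backslash\mathbb H)$, with Hecke eigenvalues $\lambda_f$. By [BM1, §5], the exceptional spectrum has an orthonormal basis consisting of the forms
$$\sum_{b\mid m}\xi_{f,m}(b)f(bz),\qquad m\mid q/q^*,$$
with $\xi_{f,m}(b)\lesssim1$. The form $f(bz)$ has coefficients $\sqrt b\,\rho_f(1)\lambda_f(v/b)$.

Comparing Euler factors shows that $\sum_vd(bv)\lambda_f(v)v^{-s}$ equals $L(s,f)^2$ times a function that is holomorphic and $\lesssim1$ for $\Re s\ge1/2+\varepsilon$. Indeed, the quotient of the Euler factors is $1-p^{-2s}$ for $p\nmid bq^*$, and it is $O(a+1)$ when $p^a\,\|\,b$. Mellin inversion therefore gives
$$\sqrt b\sum_{b\mid v}a_v(\tau)\lambda_f(v/b)\lesssim V^{1/2+\varepsilon}\int_{\mathbb R}\frac{|L(\frac12+\varepsilon+it,f)|^2}{(1+|t+\tau|)^A}\,dt.$$
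By Cauchy–Schwarz, (3.5) follows from the standard fourth moment bound
$$\sum_f|\rho_f(1)|^2\,|L(\tfrac12+\varepsilon+it,f)|^4\lesssim(1+|t|)^{O(1)}.$$
This bound comes from applying (3.3) to the approximate functional equation for
$$L(s,f)^2=\sum_{(m,q^*)=1}m^{-2s}\sum_vd(v)\lambda_f(v)v^{-s},$$
whose length is at most $(q(1+|t|)^2)^{1+\varepsilon}$.

*Step 2.* It suffices to bound $\sum_q\psi(q/Q_1)E_q(Y,\tau)$ for $1\le Q_1\le2Q$. We have $E_q(Y,\tau)\le Y^{1/2}E_q(1,\tau)$. So (3.5) is enough if $Y$ is bounded or if $Q_1\le\sqrt{VY}$.

Suppose now that $Y$ is large and $Q_1>\sqrt{VY}$. Take $\phi(y)=\psi(Yy)$. For exceptional $f$, the power series of the Bessel functions gives
$$\phi^+(t_f)=\frac{2\pi}{\sin\pi\theta_f}\int\big(J_{-2\theta_f}(y)-J_{2\theta_f}(y)\big)\phi(y)\frac{dy}y\gg Y^{2\theta_f}.$$
Consider
$$\mathcal S=\sum_{q,j\ge1}\psi(q/Q_1)\sum_{u,v}a_u(\tau)\overline{a_v(\tau)}\,\frac{S(u,v;qj)}{qj}\,\phi\Big(\frac{4\pi\sqrt{uv}}{qj}\Big).$$
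Apply (3.1) at level $q$ to the sum over $j$, and bound the non-exceptional spectrum by (3.2) and (3.3). This gives
$$\sum_q\psi(q/Q_1)E_q(Y,\tau)\lesssim|\mathcal S|+(Q_1+V)V.$$

In $\mathcal S$ we have $j\asymp VY/Q_1\ll\sqrt{VY}$. With $y=4\pi\sqrt{uv}/(qj)$, write
$$\psi(q/Q_1)=\frac1{2\pi}\int_{\mathbb R}\widetilde\psi(it)\Big(\frac{Q_1jy}{4\pi}\Big)^{it}(uv)^{-it/2}\,dt.$$
Now apply (3.1) at level $j$ to the sum over $q$. The test function is $\phi(y)y^{it}$, and the two sequences are $a(\tau\pm t/2)$. Use (3.3) on the non-exceptional spectrum and (3.5) on the exceptional spectrum. Since $\widetilde\psi$ decays rapidly,
$$\mathcal S\lesssim(1+|\tau|)^{O(1)}\sum_{j\ll\sqrt{VY}}\Big(1+\frac Vj+Y^{1/2}\Big)V\lesssim(1+|\tau|)^{O(1)}\big(V+V^{1/2}Y\big)V.\qquad∎$$

## 4. The bilinear estimate

From now on $1\le|h|\le x^{1-\eta}$. Put $\mathfrak h=1+|h|x^{-3/4}$.

**Proposition 5.** *Let $1/2\le N\ll x^{1/4}$ and $M=x/N$. Let $\alpha_m,\beta_n\lesssim1$ be supported on $M/4\le m\le M$ and $N<n\le2N$. Suppose that whenever $\beta_n\ne0$, all prime factors of $n$ are $\gg Nx^{-1/8}$. Then*
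$$\sum_{m,n}\alpha_m\beta_n\,d^\flat(mn+h)\lesssim xN^{-1/2}+x^{15/16}\mathfrak h^{1/8}.$$

*Proof.* **Step 1: Cauchy–Schwarz.** Fix a smooth $W\ge\mathbf 1_{[1/4,1]}$ supported in $[1/8,2]$, and put
$$C(n,n')=\sum_mW(m/M)\,d^\flat(mn+h)\,d^\flat(mn'+h).$$
Let $z\asymp Nx^{-1/8}$. Let $\mathcal N$ be the set of $n\in(N,2N]$ that are coprime to $h$ and have no prime factor below $z$. We shall prove, for all $1/2\le N\ll x^{1/4}$, that
$$\sum_{\substack{n,n'\in\mathcal N\\n\ne n'}}|C(n,n')|\lesssim Nx^{7/8}\mathfrak h^{1/4}.\tag{4.1}$$

This implies the proposition, as follows. There are $\lesssim1$ possible values of $n_0=(n,h^\infty)$. Fix one, and replace $(m,n)$ by $(mn_0,n/n_0)$. The new outer coefficients still have squared norm $\lesssim M$. Apply Cauchy–Schwarz, bound the diagonal trivially, and use (4.1) with $N/n_0$ in place of $N$. The square of the sum is then $\lesssim M(x+Nx^{7/8}\mathfrak h^{1/4})$, as required.

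**Step 2: Voronoi summation.** Fix distinct $n,n'\in\mathcal N$ and put $H=h(n'-n)$. Open $d^\flat(mn'+h)$ as a sum over $b\mid mn'+h$. Since $(n',h)=1$, we have $(b,n')=1$. For each such $b$, the integer $u=mn+h$ runs over one class $u_b$ modulo $nb$, and
$$u_b\equiv h\pmod n,\qquad n'u_b\equiv H\pmod{nb}.\tag{4.2}$$
Thus
$$C(n,n')=\sum_{(b,n')=1}\ \sum_{u\equiv u_b\,(nb)}d^\flat(u)F(u,b),\qquad F(\xi,b)=W\Big(\frac{\xi-h}{nM}\Big)\Phi^\flat\Big(b,\,h+\frac{n'}n(\xi-h)\Big).$$
Since $nb\ll x^{3/4}$, we may apply (2.3).

In the first term of (2.3) we have $c>R/2$, and $|r_c(u_b)|\le(c,H)$ by (4.2). Write $c=c_1c_2$ with $c_1=(c,n)$, so that $c_2\mid b$. Note that $(n,H)=(n,n')$. By (2.1), this term contributes
$$\lesssim M\,(n,n')\sum_{c_1\mid n}\frac1{c_1}\sum_{c_2>R/(2c_1)}\frac{(c_2,H)}{c_2^2}\lesssim\frac{M\,(n,n')}R.$$
Its sum over $n,n'$ is $\lesssim MN^2/R=Nx^{7/8}$.

**Step 3: the Kloosterman sums.** In the second term of (2.3), write $nb/c=e_1e_2$ with $e_1=(nb/c,n)$, and put $n_1=n/e_1$. The pairs $(b,c)$ are then parametrised bijectively by
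$$b=e_2\ell,\qquad c=n_1\ell,\qquad\text{where }e_1\mid n,\quad(e_2,n_1n')=1,\quad(\ell,n')=1.$$
Insert dyadic factors $\psi(\ell/L)\psi(v/V)$. Let $\mathcal T$ be the part of $C(n,n')$ with given $e_1,e_2,L,V$ and given sign. We have $e_2L\ll\sqrt x$. Put
$$V_0=\frac{(NL/e_1)^2}x\ll\Big(\frac N{e_1}\Big)^2,$$
so that $c\asymp\sqrt{xV_0}$.

By integration by parts in $\xi$, the terms with $V>x^\varepsilon V_0$ are negligible. For the other terms we use the bound $(y\partial_y)^j\mathcal B^\pm(y)\ll(1+y)^j(1+|\log y|)$. It shows that on the support of $\psi(v/V)$,
$$\frac{\psi(\ell/L)}{n_1\ell}\int F(\xi,e_2\ell)\,\mathcal B^\pm\Big(\frac{4\pi\sqrt{v\xi}}{n_1\ell}\Big)d\xi=\Big(\frac x{V_0}\Big)^{1/2}g(\ell,v),$$
where $g$ is as in Lemma 3 with $P=x^\varepsilon$.

We treat common factors of $n$ and $n'$ by the character expansion of [BM2] and [T2]. Put
$$s_0=(n_1,n'^\infty),\qquad s=\frac{n_1}{s_0},\qquad\varrho=\operatorname{rad}(s_0),\qquad r=\frac{n's_0^2}\varrho,\qquad H_1=\frac H\varrho.$$
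Here $H_1$ is an integer because $\varrho\mid(n,n')$. Moreover $s_0\mid r$, $(r,s)=1$, and $r$ has the same prime factors as $n'$. By (4.2) and twisted multiplicativity,
$$S(\pm u_b,v;n_1\ell)=S\big(\pm h\,\overline{s\ell}^{\,2},v;s_0\big)\,S(\pm H_1\bar r,v;s\ell).$$

For $(y,s_0)=1$ expand
$$S(\pm h\bar y^2,v;s_0)=\sum_{\chi\bmod s_0}\gamma_\chi(v)\bar\chi(y).$$
Only even characters occur. Since $(h,s_0)=1$, Parseval's identity and Weil's bound give $\sum_\chi|\gamma_\chi(v)|^2\lesssim s_0$. Hence the sequences $a^\chi_v=d(v)\psi(v/V)\gamma_\chi(v)$ satisfy
$$\sum_\chi\|a^\chi\|_2\lesssim s_0V^{1/2}.\tag{4.3}$$
Since $1/c=\sqrt{n'/\varrho}\,/(s\ell\sqrt r)$, we arrive at
$$|\mathcal T|\le\frac1{e_1e_2}\Big(\frac{xn'}{\varrho V_0}\Big)^{1/2}\sum_\chi\bigg|\sum_va_v^\chi\sum_{(\ell,r)=1}\bar\chi(\ell)\frac{S(\pm H_1\bar r,v;s\ell)}{s\ell\sqrt r}\,g(\ell,v)\bigg|.\tag{4.4}$$

We apply Lemma 3 with $q_0=s_0$ and $q=rs=n'n_1s_0/\varrho$. Its parameters satisfy
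$$Z^2=\frac{|H|V}{n'n_1^2L^2}\asymp\frac{|H|V}{NxV_0},\qquad\kappa^2=\frac\varrho{s_0}\cdot\frac{(H_1,q)\,|H|}{(n'n_1)^2}.$$
As $|H|\le|h|N$, we have $Z\ll1$ once $\varepsilon<\eta$. Put $J=e_1^2\,(H_1,q)$ and $U=1+(|h|/N^3)^{1/4}$. Using $\varrho\le s_0$ and $V\lesssim n_1^2$, we find
$$(1+\kappa)^{1/2}\ll J^{1/4}U,\qquad\frac{\kappa^2}{Z^2}\ll J\,\frac x{N^3}\,\frac{V_0}V,\qquad1+\frac{q_0^{1/2}V}q\lesssim\varrho^{1/2}.\tag{4.5}$$

**Step 4: pairs with $(n,n')>1$.** Put $\sigma=(n,n'^\infty)$ and $\nu=(n'-n,n^\infty)$. These integers have the same radical $\varrho_0$, and $\varrho_0\ge z$. Since $(h,nn')=1$, we have $(H_1,q)\le\nu/\varrho$.

In Lemma 3 use the bound $E_{q,\chi}(Y;a)\le(1+Y)^{2\theta}E_{q,\chi}(1;a)$, followed by (3.3). Then (4.3)–(4.5) give
$$\mathcal T\lesssim\frac{\sqrt{xN}}{e_1e_2}\,s_0\varrho^{-1/4}J^{1/4+\theta}\,U\Big(\frac x{N^3}\Big)^\theta\Big(\frac V{V_0}\Big)^{1/2-\theta}.$$
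Now $J^{1/4+\theta}\le J^{1/2}\le e_1(\nu/\varrho)^{1/2}$. Also $s_0\varrho^{-3/4}\le\sigma\varrho_0^{-3/4}$, because $s_0\mid\sigma$. Summing over $e_1\mid n$, $e_2$, $L$ and $V$, the contribution of the pair is
$$\lesssim\sigma\varrho_0^{-3/4}\nu^{1/2}\sqrt{xN}\,U\,(x/N^3)^\theta.$$

There are $O(N^2/(\sigma\nu))$ pairs with given $\sigma$ and $\nu$. For each $\varrho_0$ there are $\lesssim1$ choices of $\sigma$ and $\nu$, and $\nu\ge\varrho_0$. Since $\sum_{\varrho_0\ge z}\varrho_0^{-5/4}\ll z^{-1/4}$, these pairs contribute in total
$$\lesssim N^2\sqrt{xN}\,U\,z^{-1/4}(x/N^3)^\theta.\tag{4.6}$$

**Step 5: pairs with $(n,n')=1$.** Now $s_0=\varrho=1$, the character is trivial, $J=e_1^2$, and $q=nn'/e_1\le4N^2/e_1$. The sequence is $d(v)\psi(v/V)$, which does not depend on $n$ or $n'$. By (4.5),
$$E_q(\kappa^2/Z^2,\tau)\lesssim\Big(e_1^2\,\frac x{N^4}\,\frac{V_0}V\Big)^{2\theta}E_q(2N,\tau).$$
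Apply Lemma 3 to (4.4). Using $1/2+2\theta\le1$ and $\sqrt t\le1+t$, we get
$$\mathcal T\lesssim\frac{\sqrt{xN}}{e_2}\,U\Big(\frac x{N^4}\Big)^\theta\int_{\mathbb R}\Big(1+\frac{E_q(2N,\tau)}V\Big)\frac{d\tau}{(1+|\tau|)^A}.$$

Fix $e_1,e_2,L,V$ and sum over the pairs with $e_1\mid n$. Each level $q$ occurs $\lesssim1$ times. By Lemma 4, with $A$ large enough, the sum of the integrals is
$$\lesssim N^2/e_1+V+V^{1/2}N\lesssim N^2/e_1.$$
The remaining sums cost only logarithms. So the coprime pairs contribute
$$\lesssim N^2\sqrt{xN}\,U\,(x/N^4)^\theta.\tag{4.7}$$

**Step 6: conclusion.** Put $X=x/N^4\gg1$. Since $\theta\le1/8$,
$$N^2\sqrt{xN}=Nx^{7/8}X^{-3/8},\qquad U\ll\mathfrak h^{1/4}X^{3/16},\qquad X^\theta+z^{-1/4}(x/N^3)^\theta\ll X^{5/32}.$$
Hence (4.6) and (4.7) are both $\lesssim Nx^{7/8}\mathfrak h^{1/4}X^{-1/32}$. This proves (4.1). ∎

## 5. The contribution of $d^\flat$

Write $|h|=x^\upsilon$, so that $0\le\upsilon<1$.

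**Proposition 6.** *Let $0<\delta\le1/16$ and $\upsilon+8\delta\le5/4$. Let $w$ be an $\Omega$-weight, where either $\Omega=1$, or $\Omega=x^{-\delta}$ and $\delta\le1/17$. Then, uniformly for $\delta$ bounded away from zero,*
$$\sum_nw(n/x)d_k(n)\,d^\flat(n+h)\lesssim x^{1-\delta}.$$

*Proof.* For an arithmetic function $f$ put
$$\Psi(f)=\sum_{a_1,\dots,a_k}w\Big(\frac{a_1\cdots a_k}x\Big)f(a_1\cdots a_k+h)\prod_{i=1}^k\psi\Big(\frac{a_i}{A_i}\Big).$$
It suffices to bound $\Psi(d^\flat)$ when $A_1\ge\dots\ge A_k\ge1$ and $x_1:=\prod A_i\asymp x$. Write $A_i=x_1^{\mu_i}$, so that $\sum\mu_i=1$.

**Case 1: some set $I$ has $2\delta\le\sum_{i\in I}\mu_i\le1/4$.** Put $N_0=2^{-k}x_1^{2\delta}$. On the support of the sum, $1<N_0\le\prod_{i\in I}a_i\ll x^{1/4}$.

For $i\in I$, give each prime factor $p$ of $a_i$ the label $kp+i$. List all these prime factors, with multiplicity, in non-increasing order of label. The primes themselves are then non-increasing. Take the shortest initial segment whose product $n$ is at least $N_0$.

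This defines factorisations $a_i=a_i'a_i''$ for $i\in I$, with $n=\prod_{i\in I}a_i'$. They are uniquely characterised by two conditions:

1. $N_0\le n<N_0P^-(n)$, where $P^-(n)$ is the least prime factor of $n$.
2. The least label occurring in the $a_i'$ is at least the greatest label occurring in the $a_i''$. The latter is taken to be $0$ if all $a_i''=1$.

Put $m=a_1\cdots a_k/n$, and restrict to a dyadic range $N<n\le2N$. Then $x^{2\delta}\ll N\ll x^{1/4}$ and $x/(4N)\le m\le x/N$. Condition 1 involves only $n$, and it implies $P^-(n)\gg Nx^{-1/8}$.

Condition 2 says that a difference $j$ of two labels lies in $[0,K]$, for a suitable integer $K\ll x$. We separate the two labels by
$$\mathbf 1_{0\le j\le K}=\int_0^1e^{2\pi ijt}\sum_{l=0}^Ke^{-2\pi ilt}\,dt,$$
where the inner sum has $L^1$ norm $O(\log x)$. We separate the variables in $\psi(a_i'a_i''/A_i)$ and $w(mn/x)$ by Mellin inversion on the imaginary axis. By (1.1), this costs another factor $O(\log x)$.

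We are left with bilinear forms to which Proposition 5 applies, with $|\alpha_m|\le d_k(m)$ and $|\beta_n|\le d_k(n)$. Therefore
$$\Psi(d^\flat)\lesssim x^{1-\delta}+x^{15/16}+x^{27/32+\upsilon/8}\ll x^{1-\delta}.$$

**Case 2: there is no such set.** Then each $\mu_i$ is either less than $2\delta$ or greater than $1/4$. Those less than $2\delta$ have sum less than $2\delta$, since otherwise a partial sum would lie in $[2\delta,4\delta]\subset[2\delta,1/4]$. At most three exceed $1/4$. Hence $\mu_1>1/4$ and $\mu_1+\mu_2\ge\frac23(1-2\delta)$. In particular
$$B:=\frac x{A_1A_2}\ll x^{1/3+4\delta/3}.$$

The second estimate of [T1, Lemma 2.1] states that, with $b=a_2\cdots a_k$,
$$\Psi(d)=\int w\Big(\frac\xi x\Big)\sum_{a_2,\dots,a_k}\frac1b\,\psi\Big(\frac\xi{bA_1}\Big)\prod_{i\ge2}\psi\Big(\frac{a_i}{A_i}\Big)\sum_{c\mid b}\frac{r_c(h)}c\lambda_c(\xi+h)\,d\xi+\mathcal E,$$
where
$$\mathcal E\lesssim x^{1/2}\Big(\Omega^{-1/2}+(x/B^2)^\theta\Big)\big(B+|h|^{1/4}B^{1/2}\big).$$

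Since $\Omega A_1\gg x^{3/16}$ and $R=x^{1/8}$, Poisson summation in $a_1$ evaluates $\Psi(d^\sharp)$ with a negligible error. The result is the same main term with the extra factor $\omega(c/R)$. By (2.1), the two main terms differ by
$$\lesssim x\sum_{c>R/2}\frac{(c,h)}{c^2}\lesssim x^{7/8}.$$

The bound for $\mathcal E$ increases with $B$. Insert $B=x^{1/3+4\delta/3}$ and use $\theta\le1/8$. The two terms containing $(x/B^2)^\theta$ then have exponents at most
$$\frac78+\delta\qquad\text{and}\qquad\frac{17}{24}+\frac\upsilon4+\frac\delta3.$$
The first is at most $1-\delta$ because $\delta\le1/16$. So is the second, because $6\upsilon+32\delta=4(\upsilon+8\delta)+2\upsilon\le7$.

If $\Omega=1$, these two terms dominate. If $\Omega=x^{-\delta}$, the other two terms have exponents
$$\frac56+\frac{11\delta}6\qquad\text{and}\qquad\frac23+\frac\upsilon4+\frac{7\delta}6.$$
The first is at most $1-\delta$ because $\delta\le1/17$. So is the second, because $3\upsilon+26\delta\le15/4+2\delta<4$. ∎

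## 6. The contribution of $d^\sharp$

**Proposition 7.** *Let $w$ be an $\Omega$-weight, and put*
$$\Delta=\sum_nw(n/x)d_k(n)\,d^\sharp(n+h)-\int w(\xi/x)\,\mathfrak m_h(\xi)\,d\xi.$$

*(i) By* (Z), *$\Delta\lesssim x^{67/72}$.*

*(ii) Without* (Z), *$\Delta\lesssim x^{1-\delta}+x^{1/2+\delta}(x^\delta/\Omega)^{k/6}$ for $0<\delta\le1/16$.*

*Proof.* The sum equals
$$\sum_{b\le2R}\ \sum_{n\equiv-h\,(b)}d_k(n)F_b(n),\qquad F_b(\xi)=w(\xi/x)\,\Phi^\sharp(b,\xi+h).$$
As in (1.1), we have $\widetilde F_b(s)\lesssim x^{\Re s}(1+|s|)^{-1}(1+\Omega|s|)^{-A}$. With $e=(b,h)$ and $b'=b/e$, write
$$\mathbf 1_{b\mid n+h}=\frac{\mathbf 1_{e\mid n}}{\varphi(b')}\sum_{\chi\bmod b'}\bar\chi(-h/e)\,\chi(n/e).\tag{6.1}$$
By (2.2), for $1/2\le\sigma<1$, the sum $\sum_nd_k(en)\chi(n)F_b(en)$ equals
$$\frac1{2\pi i}\int_{(\sigma)}\widetilde F_b(s)\,e^{-s}L(s,\chi^*)^k\,\mathcal G(s)\,ds,\tag{6.2}$$
plus the residue at $s=1$ when $\chi$ is principal.

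*The residues.* The principal term in (6.1) is the mean of $\mathbf 1_{b\mid yn+h}$ over units $y$. The mean of $r_c(yn+h)$ over units $y$ is $r_c(n)r_c(h)/\varphi(c)$. So the principal characters together replace $r_c(n+h)$ by $r_c(n)r_c(h)/\varphi(c)$ in the definition of $d^\sharp(n+h)$.

The residues therefore add up to $\int w(\xi/x)\mathfrak m_h(\xi)\,d\xi$, except that the series for $\mathfrak m_h$ carries the factor $\omega(c/R)$. Removing this factor costs $\lesssim x/R$.

*The integrals.* Put $T=x^{1/15}$. The range $|\Im s|>T$ in (6.2) is negligible. For primitive $\chi$, let $\beta_\chi$ be the maximum of $1/2$ and the real parts of the zeros of $L(s,\chi)$ with $|\Im s|\le2T$. If $\chi^*$ has conductor $f$, then (6.2) is
$$\lesssim\mathcal R(\chi^*):=\min\big\{x^{\beta_{\chi^*}},\ x^{1/2}(f/\Omega)^{k/6}\big\}.$$

The first bound is trivial if $\beta_{\chi^*}\ge1-2\varepsilon$. Otherwise take $\sigma=\beta_{\chi^*}+\varepsilon$. Littlewood's argument, using the Borel–Carathéodory and three circles theorems as in [Ti, §14.2], gives $L(\sigma+it,\chi^*)\lesssim1$ for $|t|\le T$. For the second bound take $\sigma=1/2$ and use the Petrow–Young bound [PY]
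$$L(\tfrac12+it,\chi^*)\ll\big(f(1+|t|)\big)^{1/6+\varepsilon}.$$

Summing over $e\mid h$ and over the multiples $b'$ of $f$, we obtain
$$\Delta\lesssim x^{7/8}+\sum_{f\le2R}\frac1f\sum_{\substack{\chi\bmod f\\\text{primitive}}}\mathcal R(\chi).$$

By Montgomery's density theorem [Mo, Theorem 12.2], for $1/2\le\sigma\le1$ there are $\lesssim(Q^2T)^{5(1-\sigma)/2}$ primitive characters of conductor at most $Q$ with $\beta_\chi\ge\sigma$. For $Q\ll R$ we have $(Q^2T)^{5/2}\ll x^{19/24}$, so $x^\sigma(Q^2T)^{5(1-\sigma)/2}$ increases with $\sigma$. Hence, if all $\beta_\chi\le\sigma_0$, the conductors $Q/2<f\le Q$ contribute
$$\lesssim Q^{-1}x^{\sigma_0}(Q^2T)^{5(1-\sigma_0)/2}.\tag{6.3}$$

For (i), take $\sigma_0=11/12$. Then (6.3) is at most $x^{11/12}T^{5/24}=x^{67/72}$.

For (ii), take $\sigma_0=1$. By (6.3), the conductors $f>x^\delta$ contribute $\lesssim x^{1-\delta}$. For $f\le x^\delta$ use the second bound in $\mathcal R(\chi)$. ∎

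## 7. Proofs of Theorems 1 and 2

**Theorem 1(a).** Take $\Omega=1$ and $\delta=\min\{1/16,\ 5/32-\upsilon/8\}$, so that $\delta\ge1/32$. Add Propositions 6 and 7(i), and note that $67/72<15/16$.

**Theorem 1(b).** First let $|h|\le x^{1-\eta}$. Take $\delta=\min\{1/17,\ 5/32-\upsilon/8\}$ and $\Omega=x^{-\delta}$. Choose an $\Omega$-weight equal to $1$ on $[1/2+\Omega,1-\Omega]$. Replacing it by $\mathbf 1_{(1/2,1]}$ changes both the sum and the main term by $\lesssim\Omega x$. Propositions 6 and 7(i) give
$$\sum_{x/2<n\le x}d_k(n)d(n+h)-\int_{x/2}^x\mathfrak m_h(\xi)\,d\xi\lesssim x^{16/17}+x^{27/32}|h|^{1/8}.$$

Apply this at each scale $x/2^j\ge\max\{x^{1/2},|h|x^\varepsilon\}$, and bound the remaining terms trivially. Replacing $\log(\xi+h)$ by $\log\xi$ in $\mathfrak m_h$ costs $\lesssim|h|$. We have $|h|\le x^{27/32}|h|^{1/8}$ when $|h|\le x^{27/28}$. The integral over $(0,x]$ of the resulting polynomial in $\log\xi$ has the form $xP_{k,h}(\log x)$. The same replacement gives the polynomial form of the main term in (a).

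**Theorem 2.** Repeat these arguments with Proposition 7(ii). Decrease $\delta$ if necessary, so that $\delta\le3/(k+12)$ when $\Omega=1$, and $\delta\le3/(2k+12)$ when $\Omega=x^{-\delta}$. In both cases $x^{1/2+\delta}(x^\delta/\Omega)^{k/6}\le x^{1-\delta}$. ∎

## 8. Why large $k$ requires an input on $L$-functions

Drappeau [Dr] identified characters of small conductor as the obstacle to a saving independent of $k$. The following converse shows that the obstacle is inherent in the problem. Its proof does not use (Z).

**Proposition 8.** *Fix $0<\delta\le1/16$ and a nonzero weight $w$. Suppose that for every $k\ge4$ the formula in Theorem 1(a) holds with error $O_k(x^{1-\delta})$ for $1\le h\le x^{1/2}$. Then $L(\sigma,\chi)\ll_{\sigma,\varepsilon}p^\varepsilon$ for all real $\sigma>1-\delta$ and all non-principal characters $\chi$ of prime modulus $p$.*

*Proof.* By Proposition 6, the same formula holds for $d^\sharp$ with error $\lesssim x^{1-\delta}$. Suppose first that $p\le x^\delta$. Replace $\log(n+h)$ by $\log n$ and $\log(\xi+h)$ by $\log\xi$, at a cost $\lesssim x^{1/2}$. Multiply by $\chi(-h)$ and average over $1\le h\le x^{1/2}$.

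Over a full period in $h$, the mean of $\chi(-h)r_c(n+h)$ is $\mathbf 1_{c=p}\,\chi(n)$. Incomplete periods contribute $\lesssim pR^2x^{1/2}=px^{3/4}$ in total. The average of the main terms is $\lesssim px^{1/2}$, because
$$\sum_{h\le x^{1/2}}\chi(h)r_c(h)\ll d(c)\min\{pc,\,x^{1/2}\}.$$
It follows that
$$\sum_nw(n/x)d_k(n)\chi(n)\lambda_p(n)\ll p^2x^{1-\delta+\varepsilon}.$$
This bound is trivial for $p>x^\delta$, so it holds for all $x\ge1$.

Put $f(s)=L(s,\chi)^k$ and $a=2\gamma-2\log p$. Integrate the last bound against $x^{-s-1}dx$ and continue analytically. Since $\widetilde w>0$ on the real line, we get $f'(\sigma)-af(\sigma)\ll p^2$, uniformly on compact subsets of $(1-\delta,2]$. Integrating the derivative of $\exp(-a\sigma)f(\sigma)$ from $2$ gives $f(\sigma)\ll p^6$. Hence $L(\sigma,\chi)\ll_{k,\sigma}p^{6/k}$ for every $k\ge4$. ∎

To my knowledge, the conclusion of Proposition 8 was open before (Z), and I do not see an input of this strength in [La]. There, the main term of the sum $\Sigma_3'$ is evaluated by analogy with [T1]. In [T1] the variable inside the square is a single smooth variable, whereas in [La] it may be a product of very short ones. No result of [La] is used in this paper, and Theorem 1(a) implies the statement of [La, Theorem 1.1].

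## References

Statement numbers for [T1] and [T2] refer to the arXiv versions.

- **[BM1]** V. Blomer, D. Milićević, The second moment of twisted modular $L$-functions, *Geom. Funct. Anal.* 25 (2015).
- **[BM2]** V. Blomer, D. Milićević, Kloosterman sums in residue classes, *J. Eur. Math. Soc.* 17 (2015).
- **[BV]** V. A. Bykovskiĭ, A. I. Vinogradov, Inhomogeneous convolutions, *Zap. Nauchn. Sem. LOMI* 160 (1987).
- **[DI]** J.-M. Deshouillers, H. Iwaniec, Kloosterman sums and Fourier coefficients of cusp forms, *Invent. Math.* 70 (1982).
- **[Dr]** S. Drappeau, Sums of Kloosterman sums in arithmetic progressions, and the error term in the dispersion method, *Proc. London Math. Soc.* 114 (2017).
- **[GM]** L. Grimmelt, J. Merikoski, Weighted averages of $\mathrm{SL}_2(\mathbb R)$ automorphic kernel, Part I: non-oscillatory functions, arXiv:2505.00489.
- **[KS]** H. Kim, P. Sarnak, Appendix 2 to H. Kim, Functoriality for the exterior square of $GL_4$ and the symmetric fourth of $GL_2$, *J. Amer. Math. Soc.* 16 (2003).
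- **[La]** C. F. Lau, Smoothed shifted convolutions of generalised divisor functions, arXiv:2509.07556.
- **[Mo]** H. L. Montgomery, *Topics in Multiplicative Number Theory*, Lecture Notes in Math. 227, Springer, 1971.
- **[O1]** OpenAI, The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane $\Re s>7/8$, preprint, 30 September 2026, github.com/openai/math.
- **[O2]** OpenAI, The Quasi-Riemann Hypothesis, preprint, 5 October 2026, github.com/openai/math.
- **[Pa]** A. Pascadi, Large sieve inequalities for exceptional Maass forms and the greatest prime factor of $n^2+1$, arXiv:2404.04239.
- **[PY]** I. Petrow, M. P. Young, The fourth moment of Dirichlet $L$-functions along a coset and the Weyl bound, *Duke Math. J.* 172 (2023).
- **[Ti]** E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed., Oxford, 1986.
- **[T1]** B. Topacogullari, The shifted convolution of generalized divisor functions, *Int. Math. Res. Not.* 2018, 7681–7724; arXiv:1605.02364.
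- **[T2]** B. Topacogullari, On a certain additive divisor problem, *Acta Arith.* 181 (2017); arXiv:1512.05770.
- **[Wa]** M. N. Walsh, Shifted convolutions of divisor functions, arXiv:2610.40439.
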